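# A short proof of the Fano-plane theorem for weighted diversity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnan, Palmer and Wood determined, for large $n$ and $3/2\le C<7/3$, the intersecting families $\mathcal F\subseteq\binom{[n]}r$ that maximize $|\mathcal F|-C\Delta(\mathcal F)$. We give a short, self-contained proof. We shrink almost every set to a triple, examine one pair of points of maximum codegree, and average. The proof works for $n\ge 6r^5/(7-3C)$, whereas the original method gives a threshold superexponential in $r$.

## 1. Introduction

A family of sets is *intersecting* if any two of its members meet. The *degree* of a point is the number of members containing it, and $\Delta(\mathcal F)$ is the maximum degree. Magnan, Palmer and Wood [6] introduced the *$C$-weighted diversity*
$$d_C(\mathcal F)=|\mathcal F|-C\,\Delta(\mathcal F).$$

Let $\mathbb F=\{124,137,156,235,267,346,457\}$ be the set of lines of the Fano plane. Let $\mathbb F^+$ consist of these lines and the 28 four-element subsets of $[7]$ that meet every line. For $\mathbb X\in\{\mathbb F,\mathbb F^+\}$ put
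$$\mathcal A_{\mathbb X}=\Big\{E\in\binom{[n]}r: E\cap[7]\in\mathbb X\Big\}.$$
We also need two families on six points:
$$\mathbb S=\{123,124,345,346,561,562\},\qquad \mathbb D=\mathbb S\cup\{135,146,236,245\}.$$
The family $\mathbb D$ is the well-known $2$-$(6,3,2)$ design. Write $N_i=\binom{n-7}{r-i}$, with the convention that a binomial coefficient with negative lower index is $0$.

**Theorem.** *Let $r\ge3$, $\frac32\le C<\frac73$ and $n\ge 6r^5/(7-3C)$. The maximum of $d_C(\mathcal F)$ over intersecting families $\mathcal F\subseteq\binom{[n]}r$ is*
$$D=(7-3C)N_3+\max\{0,\,28-16C\}\,N_4 .$$
*Up to isomorphism, the families attaining it are exactly the following:*

1. *for $\frac32\le C<\frac74$, the family $\mathcal A_{\mathbb F^+}$, and also $\mathbb D$ if $(r,C)=(3,\frac32)$;*
2. *for $C=\frac74$, the families $\mathcal A_{\mathbb F}\subseteq\mathcal F\subseteq\mathcal A_{\mathbb F^+}$ in which the points of $[7]$ have equal degrees;*
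3. *for $\frac74<C<\frac73$, the family $\mathcal A_{\mathbb F}$.*

This is the main theorem of [6] (Theorem 3 and Corollary 4 there), with an explicit threshold. It makes two small corrections to the statement in the arXiv version, and both are necessary.

* The family $\mathbb D$ is omitted there. It is intersecting, has ten members and is $5$-regular. Hence $d_{3/2}(\mathbb D)=\frac52=d_{3/2}(\mathbb F)$.
* The equal-degree condition in part 2 is what the proof in [6] establishes, but it is written there as $d_C(\mathcal F\setminus\mathcal A_{\mathbb F})=0$. The two conditions are equivalent if the maximum degree in this formula is taken over $[7]$. That proviso matters only for $r\ge5$. In that case, adding to $\mathcal A_{\mathbb F}$ the 28 sets $Q\cup\{8,\dots,r+3\}$, where $Q\in\mathbb F^+\setminus\mathbb F$, gives an extremal family in which all the added sets contain the point $8$.

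### Previous work

To my knowledge, the proof in [6] is the only earlier proof. It develops a variant of Frankl's Delta-system method, the flower base, in three lemmas, and then splits into cases by the covering number of part of that base. It also uses:

* a five-case analysis of intersecting triple systems with covering number three;
* a separate lemma on weighted systems with seven vertices;
* a cross-intersection inequality of Hilton and Milner.

The authors note that their tools give a superexponential threshold, and they suggest that a polynomial one should suffice. Frankl and Wang [3] obtained the threshold $n\ge 42r/(3-2C)$ in the lower range $1<C<\frac32$. They asked whether a linear threshold also holds in the present range, remarking that their methods do not achieve it. Recent work on related parameters includes [7] and [8].

### What is new

The proof below replaces this machinery by two elementary lemmas and uses no outside result. The main new ingredient is Lemma 2, which applies to *every* intersecting multiset of triples. Since it has no hypothesis on the covering number, families close to a star or to a "two out of three" family need no separate treatment. Nor do we need to bound the size of a base or the number of its vertices. The polynomial threshold is a by-product. We do not settle the question of a linear threshold.

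Several ideas are borrowed. Lemma 1 uses the classical branching argument of Erdős and Lovász [1]. Frankl and Wang [2, Lemma 3.2] used a pair of maximum codegree to find $\mathbb F$ or $\mathbb D$ (via $\mathbb S$) in their work on double diversity. Their lemma concerns triple systems without multiplicities in which every pair is avoided by at least two triples. The role of these designs in maximum-degree problems is older; see Füredi [4, 5]. The final averaging over six or seven points is as in [6].

## 2. Two lemmas

**Lemma 1.** *Let $\mathcal F\subseteq\binom{[n]}r$ be intersecting, where $r\ge3$. Let $\mathcal B\subseteq\binom{[n]}3$ be maximal subject to $\mathcal F\cup\mathcal B$ being intersecting. Then all but at most $r^4\binom{n-4}{r-4}$ members of $\mathcal F$ contain a member of $\mathcal B$.*

*Proof.* Call a member of $\mathcal F$ *bad* if it contains no member of $\mathcal B$. Let $\beta(S)$ be the number of bad sets containing $S$.

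Suppose that $|S|\le3$ and $\beta(S)>0$. Extend $S$ to a triple inside a bad set. This triple is not in $\mathcal B$, so by maximality it is disjoint from some $A\in\mathcal F\cup\mathcal B$. Every bad set meets $A$, so some $v\in A$ satisfies $\beta(S\cup\{v\})\ge\beta(S)/r$. Note that $v\notin S$.

If $\beta(\emptyset)>0$, four such steps lead from $\emptyset$ to a $4$-set $S$ with $\beta(\emptyset)\le r^4\beta(S)\le r^4\binom{n-4}{r-4}$. ∎

In multisets and multigraphs, all counts include multiplicity unless we say "distinct". Recall that a graph without two disjoint edges is a star (possibly empty) or a triangle.

**Lemma 2.** *Let $\mathcal H$ be a nonempty intersecting multiset of triples, with $m$ members, maximum degree $\Delta$ and maximum multiplicity $w$. If $2m-3\Delta>4w$, then $\mathcal H$ contains a copy of $\mathbb S$ or of $\mathbb F$.*

*Proof.* Choose a pair $xy$ that lies in the largest number of members, and call this number $c$. Then $c\ge w$. Let $a$ members contain $x$ but not $y$, let $b$ contain $y$ but not $x$, and let $e$ contain neither. We may assume that $a\ge b$. Since $m=a+b+c+e$ and $\Delta\ge a+c$, we have
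$$2m-3\Delta\le 2b-a-c+2e\le b-c+2e.$$
Therefore
$$b+2e>4w+c. \tag{1}$$

Delete $x$ from each of the $a$ members to get a multigraph $G_x$, and delete $y$ from each of the $b$ members to get $G_y$. Both multigraphs have all degrees at most $c$, and every edge of $G_x$ meets every edge of $G_y$.

We claim that $b\le c+2w$. If $G_x$ is a star or a triangle, then $b\le a\le\max\{c,3w\}\le c+2w$. Otherwise $G_x$ has two disjoint edges, and $G_y$ lies in the $4$-cycle joining them. Two adjacent edges of this cycle contribute at most $c$ to $b$, and the other two contribute at most $2w$. This proves the claim.

Now (1) gives $e>w$, so *at least two distinct triples avoid both $x$ and $y$.*

**Case 1: the pair $xy$ lies in two distinct triples $xyu$ and $xyv$.** Every triple avoiding $x$ and $y$ must contain $u$ and $v$. Hence $e\le c$, and there are distinct triples $uvs,uvt\in\mathcal H$ avoiding $x$ and $y$. A triple containing $xy$ must meet both of these, so it is $xyu$ or $xyv$. Thus $c\le2w$, and (1) gives
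$$a\ge b>4w+c-2e\ge4w-c\ge c.$$

Each of the pairs $xu$ and $xv$ lies in at most $c$ members, and the multiplicities of $xyu$ and $xyv$ sum to $c$. So the degrees of $u$ and $v$ in $G_x$ sum to at most $2c-c=c<a$. Some edge of $G_x$ therefore avoids $u$ and $v$. The corresponding triple meets $uvs$ and $uvt$, so it is $stx$. In the same way $sty\in\mathcal H$. The triples $xyu,xyv,uvs,uvt,stx,sty$ form a copy of $\mathbb S$.

**Case 2: the pair $xy$ lies in only one distinct triple $xyz$.** Then $xyz$ has multiplicity $c=w$. By the maximality of $c$, no other triple contains $xz$ or $yz$, and either of these pairs could have been chosen in place of $xy$. Every other triple contains exactly one of $x,y,z$. Deleting $z$ from the $e$ members that avoid $x$ and $y$ gives a third multigraph $G_z$ with degrees at most $c$.

If $b>0$, then all edges of $G_y$ meet a fixed edge of $G_x$. So in any case $b\le2c$, and (1) gives $e>3c/2$. Hence $G_z$ is neither a star nor a triangle, and it has two disjoint edges. By symmetry, so do $G_x$ and $G_y$.

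We have found three matchings of size two such that edges from different matchings always meet. They must be the three perfect matchings of a single $4$-set. The six corresponding triples, together with $xyz$, form a Fano plane. ∎

## 3. Proof of the theorem

Put $\gamma=7-3C\in(0,\frac52]$, $M=\binom{n-3}{r-3}$ and $K=\binom{n-4}{r-4}$. Apart from $n\ge 2r$, we use the size of $n$ only through the inequalities
$$N_3>10N_4\qquad\text{and}\qquad \gamma N_3-r^4K>\tfrac45\gamma M. \tag{2}$$
Both are clear for large $n$. For $n\ge6r^5/\gamma$, the first follows from $N_4/N_3=(r-3)/(n-r-3)$. For the second, use $M-N_3\le4K$ and $K\le rM/n\le\gamma M/(6r^4)$ to get
$$\gamma(M-N_3)+r^4K\le(10+r^4)K<\tfrac15\gamma M.$$

The maximum degree is at least the average degree on $[k]$. So every family $\mathcal F$ satisfies
$$d_C(\mathcal F)\le\sum_{E\in\mathcal F}\Big(1-\frac Ck\,\big|E\cap[k]\big|\Big), \tag{3}$$
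with equality exactly when all points of $[k]$ have degree $\Delta(\mathcal F)$.

**The listed families attain $D$.** We checked $\mathbb D$ in the introduction. Each of the other families is intersecting because $\mathbb F^+$ is. In each of them the points of $[7]$ have a common degree, which is at least $3N_3$. Any other point has degree at most
$$7\binom{n-8}{r-4}+28\binom{n-8}{r-5}\le28N_4<3N_3.$$
Thus (3) with $k=7$ is an equality, and its right side equals $D$.

From now on, let $\mathcal F\subseteq\binom{[n]}r$ be intersecting with $d_C(\mathcal F)\ge D$. We show that $\mathcal F$ is on the list.

**Step 1: finding $\mathbb S$ or $\mathbb F$.** Take $\mathcal B$ as in Lemma 1. Discard the bad sets, and replace each remaining member of $\mathcal F$ by one triple of $\mathcal B$ that it contains. This gives an intersecting multiset $\mathcal H$ of triples. Define $m,\Delta,w$ as in Lemma 2. Since $m\ge|\mathcal F|-r^4K$, $\Delta\le\Delta(\mathcal F)$ and $w\le M$, inequality (2) gives
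$$m-C\Delta\ge\gamma N_3-r^4K>\tfrac45\gamma M\ge\tfrac45\gamma w. \tag{4}$$
In particular, $\mathcal H$ is nonempty.

A triple of multiplicity $w$ meets every member, so the degrees of its points sum to at least $m+2w$. Hence $m-3\Delta\le-2w$. If we also had $2m-3\Delta\le4w$, then $\frac32\le C<3$ would give
$$3(m-C\Delta)=(3-C)(2m-3\Delta)+(2C-3)(m-3\Delta)\le(18-8C)w\le\tfrac{12}5\gamma w,$$
contradicting (4).

So Lemma 2 applies. After relabelling, $\mathcal B$ contains $\mathbb S$ or $\mathbb F$. By the definition of $\mathcal B$, *every* member of $\mathcal F$, including the discarded ones, meets all triples of this configuration.

**Step 2: the case $\mathbb S\subseteq\mathcal B$.** Every member of $\mathcal F$ has at least three points in $[6]$. Indeed, a set with at most two points in $[6]$ avoids one of the pairs $12,34,56$, and by cyclic symmetry we may assume that it avoids $12$. To meet $123$ and $124$ it must contain $3$ and $4$, but then it misses $561$.

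There are $20\binom{n-6}{r-3}=20(N_3+N_4)$ sets of size $r$ with exactly three points in $[6]$. The disjointness graph on them is regular of positive degree, so $\mathcal F$ contains at most half of them. In (3) with $k=6$, sets with four or more points in $[6]$ contribute at most $0$. Therefore
$$0<D\le d_C(\mathcal F)\le\max\{0,\,10-5C\}\,(N_3+N_4).$$
It follows that $C<2$ and
$$0\ge D-(10-5C)(N_3+N_4)\ge(2C-3)\big(N_3-\tfrac{11}2N_4\big)+\tfrac32N_4 .$$
By (2), this forces $C=\frac32$ and $N_4=0$, so $r=3$. Equality then holds throughout, and $\mathcal F$ is a $5$-regular family of ten triples on $[6]$.

Since $r=3$, we have $\mathbb S\subseteq\mathcal H\subseteq\mathcal F$. The other four triples are neither members of $\mathbb S$ nor complements of members, so each takes one point from each of $12,34,56$. They cover every point twice and pairwise intersect, so any two share exactly one point. Swaps within the pairs $12,34,56$ preserve $\mathbb S$, so we may assume that one of the four is $135$. The rest are then $146,236,245$, and $\mathcal F=\mathbb D$.

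**Step 3: the case $\mathbb F\subseteq\mathcal B$.** Two points of the Fano plane meet only five lines, and three non-collinear points meet only six. So for each $E\in\mathcal F$, the set $E\cap[7]$ either belongs to $\mathbb F^+$ or has at least five points.

Let $f_i$ be the number of members with exactly $i$ points in $[7]$. Then $f_3\le7N_3$ and $f_4\le28N_4$. The coefficient $1-iC/7$ is positive for $i=3$, has the sign of $\frac74-C$ for $i=4$, and is negative for $i\ge5$. Hence (3) with $k=7$ gives
$$D\le d_C(\mathcal F)\le\sum_{i=3}^7\Big(1-\frac{iC}7\Big)f_i\le D.$$

Equality holds throughout. Thus the points of $[7]$ have equal degrees, $f_3=7N_3$, and $f_i=0$ for $i\ge5$. In particular $\mathcal A_{\mathbb F}\subseteq\mathcal F\subseteq\mathcal A_{\mathbb F^+}$, which settles $C=\frac74$. If $C<\frac74$, equality also forces $f_4=28N_4$, so $\mathcal F=\mathcal A_{\mathbb F^+}$. If $C>\frac74$, it forces $f_4=0$, so $\mathcal F=\mathcal A_{\mathbb F}$. ∎
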